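\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\et}{\epsilon_{\theta}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathrm{E}}
\begin{document}

\title{Extreme dissipation of passive scalars at finite P\'eclet number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously the far tail of the distribution of the scalar dissipation rate $\et$ at fixed, nonzero diffusivity. The scalar is first maintained by a mean gradient in a periodic box. It is advected by the randomly forced Navier-Stokes equations in two dimensions, by a fully forced Galerkin truncation of these equations in three dimensions, or by a Gaussian flow with finite correlation time. In each case the probability that $\et>z$ is $\exp(-z^{2/3+o(1)})$ at every Schmidt number. The stretching exponent of the scalar gradient is thus $4/3$. It lies outside the interval from $2/3$ to $1$ suggested by simulations and by the theory for infinite P\'eclet number $Pe$. For a randomly pumped scalar in an unbounded, isotropic Gaussian flow in three dimensions, we obtain the constant as well. The logarithm of the probability is asymptotic to $-\frac32(\pi z/2Pe\,\epsilon_0)^{2/3}$, where $\epsilon_0$ is the injection rate, whatever the correlation time of the flow. The exponent for the untruncated three-dimensional Navier-Stokes equations remains open.
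\end{abstract}
\maketitle

\section{Introduction}

A stirred scalar $\theta$ with diffusivity $\kappa$ loses its variance at the local rate $\et=\kappa|\nabla\theta|^2$. Rare and very large values of this rate matter in applications such as the local extinction of flames \cite{peters}. Their probability is commonly described by a stretched exponential,
\begin{equation}
P(\et>z)\approx\exp(-Cz^{\alpha/2})\,,
\end{equation}
where $\alpha$ is the stretching exponent of the gradient magnitude. Schumacher and Sreenivasan \cite{ss} studied this tail in finely resolved simulations of a scalar with a mean gradient in a periodic box. Their data lay between the curves for $\alpha=2/3$ and $\alpha=1$, and the best fit was $\alpha=0.86$. Simulations have since reached much higher Reynolds and Schmidt numbers (see Ref.~\onlinecite{mishi}), but a fit over a finite range cannot fix an asymptotic exponent.

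The value $2/3$ is due to Chertkov {\it et al.} \cite{cfk} and Gamba and Kolokolov \cite{gk}. They considered a randomly pumped scalar in a linear, white-in-time flow and took the limit $Pe\to\infty$ first. Both papers restrict their result to $\et\lesssim\langle\et\rangle\ln Pe$ and leave larger amplitudes open. Balkovsky and Fouxon \cite{bf} extended the large-$Pe$ theory to linear flows with finite correlation time. Formal saddle-point calculations for white-in-time flows are given in Refs.~\onlinecite{chertkov} and \onlinecite{balfal}. Rigorous gradient tails are known for a scalar decaying in a random linear shear \cite{bm}. For randomly forced Navier-Stokes flows, a cumulative form of the Batchelor spectrum has been proved \cite{bbps}, but we know of no determination of $\alpha$.

Here we keep $\kappa$ fixed and do not linearize the flow. The answer can be guessed from the picture of Ref.~\onlinecite{cfk}, in which a gradient is a scalar difference divided by a fluctuating diffusive scale. At fixed $\kappa$, a scalar difference $A$ and a strain rate $A$ each have probability about $\exp(-A^2)$. The strain reduces the diffusive scale to $A^{-1/2}$, which suggests $|\nabla\theta|\sim A^{3/2}$ and $\alpha=4/3$. The difficulty is that, at this cost, the strong flow takes of order $A$ turnover times to build up, and it may mix the difference away in the meantime. We construct flow histories that protect the difference until the last moment, and we prove that no history does better.

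Section II describes the equations and the flows. We prove $\alpha=4/3$ for the scalar with a mean gradient in Sec.~III. Section IV gives the exponent and the constant for the pumped scalar, and Sec.~V discusses the scope of the results.

\section{Equations and flows}

\subsection{Mean gradient in a periodic box}

In a periodic box of side $2\pi$ and dimension $d=2$ or $3$, we consider fields of zero spatial mean that obey
\begin{eqnarray}
\dd{\bf u}+[\mathcal{N}({\bf u})+\mathcal{D}{\bf u}]\,\dd t&=&\dd{\bf W}\,,\qquad\nabla\cdot{\bf u}=0\,,\label{ns}\\
\partial_t\theta+{\bf u}\cdot\nabla\theta&=&\kappa\nabla^2\theta-Gu_y\,,\qquad G>0\,.\label{ad}
\end{eqnarray}
The force is white in time: ${\bf W}$ is a solenoidal Wiener process, smooth and statistically homogeneous in space. We call a Fourier mode forced if the covariance of ${\bf W}$ is nondegenerate on it. Three classes of flows are treated.
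\begin{itemize}
\item[(a)] The Navier-Stokes equations with $d=2$. Here $\mathcal{N}({\bf u})$ is the solenoidal part of ${\bf u}\cdot\nabla{\bf u}$, and $\mathcal{D}=-\nu\nabla^2$. The modes with $|{\bf k}|=1$ are forced, and the forcing of the others is arbitrary.
\item[(b)] The same equations with $d=3$, truncated to $|{\bf k}|\le k_m$ for any $k_m\ge1$. All retained modes are forced, however weakly. The scalar is not truncated.
\item[(c)] Gaussian flows with $d=2$ or $3$, for which $\mathcal{N}=0$ and $\mathcal{D}$ is $-\nu\nabla^2$ or a constant $1/\tau$. The forcing is as in (a).
\end{itemize}
We take any statistically stationary and homogeneous solution ${\bf u}$; see Ref.~\onlinecite{ks} for existence, regularity and pathwise uniqueness in case (a). The stationary scalar is the solution of (\ref{ad}) started in the infinite past.

\subsection{Random pumping in unbounded space}

In the second setting, ${\bf u}$ is a centered, solenoidal, homogeneous and isotropic Gaussian field in $\mathbb{R}^3$, with
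\begin{equation}
\langle u_i({\bf x},t)u_j({\bf 0},0)\rangle=e^{-|t|/\tau}\left[\Big(f+\frac{|{\bf x}|f'}{2}\Big)\delta_{ij}-\frac{f'x_ix_j}{2|{\bf x}|}\right]\,.\label{cov}
\end{equation}
Here $f(|{\bf x}|)$ is the longitudinal correlation function. As in Refs.~\onlinecite{cfk,gk,bf}, the source $-Gu_y$ is replaced by an independent Gaussian source with covariance $\chi(|{\bf x}|)\delta(t)$. We assume that $f$ and $\chi$ are nonzero, nonincreasing and smooth in ${\bf x}$, and that they decay with all derivatives faster than any power. Both may be Gaussians, for example. We put
\begin{equation}
\gamma^2=\langle(\partial_3u_3)^2\rangle=-f''(0)\,,\quad\epsilon_0=\frac{\chi(0)}{2}\,,\quad L^2=\int_0^\infty\frac{\chi(r)}{\chi(0)}\,r\,\dd r\,,\quad Pe=\frac{\gamma L^2}{\kappa}\,.
\end{equation}

\subsection{Backward trajectories}

The ensemble average and probability are written $\langle\cdot\rangle$ and $P$, and $\M_n(Y)=\langle|Y|^n\rangle^{1/n}$. The scalar is observed at $t=0$, and $s=-t$ denotes backward time. For a given flow, we use the trajectories
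\begin{equation}
\dd{\bf X}_s=-{\bf u}({\bf X}_s,-s)\,\dd s+\sqrt{2\kappa}\,\dd\bm{\beta}_s\,,\qquad{\bf X}_0={\bf x}\,,\label{traj}
\end{equation}
where $\bm\beta$ is an independent Brownian motion. The average over $\bm\beta$ alone is written $\E$. It\^o's formula applied to (\ref{ad}) gives
\begin{equation}
\theta({\bf x},0)=\E\,\theta({\bf X}_T,-T)-G\,\E\int_0^Tu_y({\bf X}_s,-s)\,\dd s\,.\label{fk}
\end{equation}
Positive constants $c$ and $C$ change from line to line. They may depend on all fixed parameters, including $\kappa$, but not on the order $n$ or on the large amplitude $A$ used below.

\section{Dissipation tail with a mean gradient}

We prove in this section that, for each of the flows (a)--(c) and every $\kappa>0$,
\begin{equation}
\lim_{n\to\infty}\frac{\ln\M_n(\et)}{\ln n}=\frac32\,,\qquad\lim_{z\to\infty}\frac{\ln[-\ln P(\et>z)]}{\ln z}=\frac23\,.\label{main1}
\end{equation}

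\subsection{Upper bound on the moments}

Suppose that a stationary process $F\ge0$ obeys
\begin{equation}
\dd F\le(C-cF)\,\dd t+\dd Q\,,\qquad\dd[Q]\le CF\,\dd t\,,\label{lyap}
\end{equation}
where $Q$ is a continuous local martingale with quadratic variation $[Q]$. For small $\lambda>0$, the drift of $e^{\lambda F}$ is at most $C-e^{\lambda F}$, so that $\langle e^{\lambda F}\rangle<\infty$. If $Q$ is counted from $t=-1$, we also have $F(t)\le F(-1)+C+Q-c[Q]$ on $[-1,0]$, and the supremum of $Q-c[Q]$ has an exponential tail. Hence $\sup_{[-1,0]}F$ has an exponential tail.

The energy $\|{\bf u}\|_2^2$ satisfies (\ref{lyap}) in all three cases. In case (a), so does $\|\omega\|_p^2$, where $\omega$ is the vorticity and $p$ is any even integer. Indeed, advection drops out, and the It\^o correction is bounded because the second derivative of $\|\cdot\|_p^2$ has norm at most $2(p-1)$. The viscous term is controlled by the inequality $\int\omega^{p-2}|\nabla\omega|^2\ge c\int\omega^p$ for fields of zero mean \cite{cgv}. It follows that, for every H\"older exponent $h<1$,
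\begin{equation}
\M_n(\Lambda_h)\le C\sqrt n\,,\qquad\Lambda_h=1+\sup_{-1\le t\le0}\|{\bf u}(t)\|_{C^h}\,.\label{hol}
\end{equation}
In case (a) we have used $\|{\bf u}\|_{C^{1-2/p}}\le C\|\omega\|_p$ for $p>2$. In case (b) all norms are equivalent, and in case (c) the bound holds because ${\bf u}$ is Gaussian.

Advection does not enter the variance balance of an unforced scalar $\phi$ of zero mean. Nash's argument \cite{nash} and the Poincar\'e inequality therefore give $\|\phi(t)\|_\infty\le Ct^{-d/4}e^{-\kappa t/2}\|\phi(0)\|_2$, with $C$ independent of the flow. Since $d<4$, we obtain
\begin{equation}
\|\theta(t)\|_\infty\le C\int_0^\infty s^{-d/4}e^{-\kappa s/2}\|{\bf u}(t-s)\|_2\,\dd s\,,\qquad\M_n(\|\theta\|_\infty)\le C\sqrt n\,.\label{nash}
\end{equation}

Now let ${\bf x}(t)$ be any fluid trajectory, and let $\ell=\Lambda_h^{-1/(1+h)}$. The function $\theta({\bf x}(\ell^2t')+\ell{\bf x}',\ell^2t')$ solves an advection-diffusion equation with diffusivity $\kappa$. For $|{\bf x}'|\le1$ and $-1\le t'\le0$, its drift is bounded by $\ell^{1+h}\Lambda_h=1$ and its source by $G\Lambda_h$. By the maximum principle, the function itself is bounded by $\|\theta(-1)\|_\infty+G\Lambda_h$. The interior estimate for parabolic equations with bounded drift \cite{lsu} bounds the gradient at ${\bf x}'={\bf 0}$, $t'=0$ by a constant times the suprema of solution and source. Thus
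\begin{equation}
\|\nabla\theta(0)\|_\infty\le C\Lambda_h^{1/(1+h)}\left(\|\theta(-1)\|_\infty+\Lambda_h\right)\,.
\end{equation}
Equations (\ref{hol}) and (\ref{nash}) and H\"older's inequality give $\M_n(\et)\le Cn^{1+1/(1+h)}$. Letting $h\to1$, we find
\begin{equation}
\M_n(\et)\le n^{3/2+o(1)}\,.\label{up1}
\end{equation}

\subsection{Probability of a prescribed large-scale flow}

For the lower bound we use the cat's-eye flows of Childress and Soward \cite{cs},
\begin{equation}
{\bf V}=a(s)\left[-(1-\delta)\sin y\;{\bf e}_x+(1+\delta)\sin x\;{\bf e}_y\right]\,,\qquad\psi=(1+\delta)\cos x+(1-\delta)\cos y\,.
\end{equation}
They satisfy ${\bf V}\cdot\nabla\psi=0$ and $\mathcal{N}({\bf V})=0$. For $\delta>0$, the region $|\psi|<2\delta$ consists of two channels that carry fluid up and down the mean gradient. That the opening and blocking of streamlines produces scalar bursts is known from Bourlioux and Majda \cite{bourlioux}. We close the channels just fast enough to outrun diffusion, so that their contents meet at a saddle point.

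Fix $0<\eta\le1/10$, and for large $A$ put $K=A^\eta$ and $r_0=K^2A^{-1/2}$. Define $s_0$ by $e^{As_0}\tan(r_0/2)=\tan(\pi/8)$, so that $1/A\le s_0\le\ln A/A$. We take $\delta=0$ for $s\le s_0$ and then
\begin{equation}
\delta(s)=K^2\left[(s-s_0+1/A)^{1/2}-A^{-1/2}\right]\,,\label{delta}
\end{equation}
until $\delta$ reaches $1/2$ at a time $T_1\sim K^{-4}/4$. It stays constant afterwards. The amplitude $a$ equals 1 up to $T_1$ and falls linearly to zero at $T=T_1+K^{-5}$. Consequently,
\begin{equation}
\int_0^T\|\partial_s{\bf V}\|_2^2\,\dd s\le C(K^4\ln A+K^5)\le CK^5\,.\label{action}
\end{equation}
Write ${\bf u}({\bf x},-s)=-A{\bf V}({\bf x},s)+{\bf w}({\bf x},s)$. We claim that
\begin{equation}
P\Big(\|\theta(-T)\|_\infty\le K\,,\ \sup_{0\le s\le T}\|{\bf w}\|_\infty\le K\Big)\ge\exp(-CA^2K^5)\,.\label{steer}
\end{equation}

Let $\Pi$ be the projection on the modes $|{\bf k}|=1$ in cases (a) and (c), and on all retained modes in case (b). For $-T\le t\le0$, add to (\ref{ns}) the feedback force
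\begin{equation}
{\bf g}=\Pi[\mathcal{N}({\bf u})+\mathcal{D}{\bf u}]+A(\partial_s{\bf V})({\bf x},-t)\,.
\end{equation}
In this controlled system $\Pi{\bf w}=\Pi[{\bf u}(-T)+{\bf W}(t)-{\bf W}(-T)]$, whose supremum has moments bounded independently of $A$. The remainder $(1-\Pi){\bf w}=(1-\Pi){\bf u}$ vanishes in case (b) and is unaffected by the control in case (c).

In case (a) we use the quantity behind Marchioro's stability theorem \cite{marchioro},
\begin{equation}
\Omega=\|\nabla{\bf u}\|_2^2-\|{\bf u}\|_2^2\ge\tfrac12\|\nabla(1-\Pi){\bf u}\|_2^2\,.
\end{equation}
It is conserved by the nonlinearity, and it does not contain the modes on which ${\bf g}$ acts. It therefore obeys (\ref{lyap}) with constants independent of $A$, and it starts from its stationary distribution.

Let $\|\cdot\|_*$ be the $H^1$ norm in case (a) and the supremum norm otherwise. We have shown that $\sup_s\|{\bf w}\|_*$ has bounded moments in the controlled system. For a suitable constant $C_1$, the event
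\[
\mathcal{E}=\Big\{\|\theta(-T)\|_\infty\le C_1\,,\ \sup_{0\le s\le T}\|{\bf w}\|_*\le C_1\Big\}
\]
thus has controlled probability $\tilde P(\mathcal{E})\ge1/2$.

Because $\mathcal{N}({\bf V})=0$, we have $\|{\bf g}\|_2\le C(A\|\partial_s{\bf V}\|_2+A+A\|{\bf w}\|_2+\|{\bf w}\|_2^2)$. An adapted drift added to a standard Wiener process gives a law whose relative entropy is at most half the mean integrated square of the drift \cite{lehec}. Since ${\bf g}$ acts only on finitely many forced modes, (\ref{action}) shows that the entropy of $\tilde P$ relative to $P$ is $\mathcal{H}\le CA^2K^5$. The entropy inequality $\tilde P(\mathcal{E})\ln[1/P(\mathcal{E})]\le\mathcal{H}+\ln2$ gives $P(\mathcal{E})\ge\exp(-CA^2K^5)$. This proves (\ref{steer}) in cases (b) and (c).

In case (a) we remove from $\mathcal{E}$ the event $\sup\|\omega\|_4>A^2$. By Sec.~III~A its probability is at most $C\exp(-cA^4)$, which is negligible. On the rest of $\mathcal{E}$, Sobolev embedding and interpolation yield
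\[
\|{\bf w}\|_\infty\le C\|\nabla\times{\bf w}\|_2^{1-\eta/4}\|\nabla\times{\bf w}\|_4^{\eta/4}\le CA^{\eta/2}\le K\,,
\]
and (\ref{steer}) follows again.

\subsection{Formation of the front}

Consider the two points ${\bf x}_\pm=(\pm r_0,\pi\pm r_0)$; a third coordinate, if present, plays no role. We show that, for large $A$, the event in (\ref{steer}) implies
\begin{equation}
\pm\theta({\bf x}_\pm,0)\ge GAK^{-5}\,.\label{jump}
\end{equation}
Reflection through $(0,\pi)$ exchanges the two cases, so we follow only the trajectory $(X_s,Y_s)$ that starts at ${\bf x}_+$.

The perturbations of the position and of $\psi$ along this trajectory are
\begin{equation}
{\bf N}_s=\sqrt{2\kappa}\,\bm\beta_s-\int_0^s{\bf w}\,\dd s'\,,\qquad R_s=\int_0^s\left(\nabla\psi\cdot\dd{\bf N}+\kappa\nabla^2\psi\,\dd s'\right)\,.
\end{equation}
Put $\Delta=\ln^2A/A$. We restrict attention to Brownian paths for which, up to time $T$,
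\begin{equation}
|{\bf N}_s-{\bf N}_{s'}|\le KA^{-1/2}\ \mbox{ for }|s-s'|\le\Delta\,,\qquad|R_s|\le K\sqrt s\ \mbox{ for }s\ge1/A\,.\label{good}
\end{equation}
The drift parts are negligible in both inequalities. The exponential martingale inequality, applied on windows of length $\Delta$ and on dyadic intervals respectively, bounds the probability of the other paths by $CA\exp(-cK^2/\ln^2A)$. They contribute $o(1)$ to (\ref{fk}), since $|{\bf u}|\le CA$.

First, the particle leaves the saddle. For $s\le s_0$, the variables $p=(X+Y-\pi)/2$ and $q=(X-Y+\pi)/2$ obey
\begin{equation}
\dd p=A\sin p\cos q\,\dd s+\dd N^p\,,\qquad\dd q=-A\cos p\sin q\,\dd s+\dd N^q\,,
\end{equation}
with $p(0)=r_0$ and $q(0)=0$. While $|p|\le\pi/2$, the drift of $q$ points towards zero, and (\ref{good}) gives $|q|\le KA^{-1/2}$. Since $|N^p|\le r_0/K$, the variable $\tilde p=p-N^p$ increases and satisfies
\[
\frac{\dd}{\dd s}\ln\tan(\tilde p/2)=A\,[1+O(1/K)]\,.
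\]
Hence $|p|$ stays below $\pi/2$, and $X_{s_0}=\pi/4+o(1)$. Up to $s_1=s_0+1/(10A)$, the coordinate $X$ moves by at most $1/10+o(1)$. Thus $\sin X\ge1/2$ on $[s_0,s_1]$.

Second, the particle stays in its channel. Its depth in the channel is $D=2\delta-|\psi({\bf X}_s,s)|$, which vanishes at $s=0$. We have
\[
\partial_s(2\delta\mp\psi)=\delta'\,[2\mp(\cos x-\cos y)]\ge\tfrac12\delta'\sin^2x\,.
\]
It\^o's formula and (\ref{good}) therefore give, for $s_1\le s\le T_1$,
\begin{equation}
D(s)\ge I(s)-K\sqrt s\,,\qquad I(s)=\frac12\int_{s_0}^s\delta'\sin^2X\,\dd s'\,.\label{depth}
\end{equation}
The first step shows that $I(s_1)\ge\delta(s_1)/8\ge cK^2A^{-1/2}$, and so $D(s_1)>A^{-1/2}$. Let $\bar s$ be the first later time at which $D=A^{-1/2}$, or $T_1$ if that comes first.

The inequality $|\psi|\ge(1+\delta)|\cos X|-(1-\delta)|\cos Y|$ can be written as
\[
(1+\delta)(1-|\cos X|)\ge D+(1-\delta)(1-|\cos Y|)\,.
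\]
On $[s_1,\bar s]$, therefore, $\sin X$ cannot vanish, and
\begin{equation}
\sin X\ge c\left(A^{-1/4}+|\sin Y|\right)\,.
\end{equation}
On any window $[s',s'+\Delta]$ in this interval, put $\tilde Y_s=Y_s-(N^y_s-N^y_{s'})$. As $KA^{-1/2}\ll A^{-1/4}$, we get
\[
\dd\tilde Y/\dd s=A(1+\delta)\sin X\ge cA\,(A^{-1/4}+|\sin\tilde Y|)\,.
\]
Now $\int_0^\pi\dd y/(A^{-1/4}+\sin y)=O(\ln A)$, whereas $A\Delta=\ln^2A$. So $\tilde Y$ advances by at least $\pi$, and $A\int\sin X\,\dd s\ge1$ on each window. Since $s_1\le\Delta$, counting windows gives
\begin{equation}
\int_{s_1}^s\sin X\,\dd s'\ge\frac{s}{2\ln^2A}\qquad\mbox{for }4\Delta\le s\le\bar s\,.\label{speed}
\end{equation}
By (\ref{delta}), $\delta'\ge K^2/(2\sqrt s)$ throughout $[s_0,s]$. The Cauchy-Schwarz inequality then gives $I(s)\ge cK^2\sqrt s/\ln^4A$ in the range of (\ref{speed}). The same bound holds for $s_1\le s\le4\Delta$, because $I(s)\ge I(s_1)$. From (\ref{depth}) we conclude that $D\ge K\sqrt s\ge KA^{-1/2}$ on $[s_1,\bar s]$. This forces $\bar s=T_1$.

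Finally, we use (\ref{speed}) at $s=T_1$ and bound the intervals $[0,s_1]$ and $[T_1,T]$ by the maximum speed. The result is
\[
-\int_0^Tu_y({\bf X}_s,-s)\,\dd s\ge\frac{AT_1}{2\ln^2A}-CA(s_1+K^{-5})-KT\ge2AK^{-5}\,.
\]
Since $\|\theta(-T)\|_\infty\le K\ll AK^{-5}$, Eq.~(\ref{fk}) proves (\ref{jump}).

\subsection{Moments and tail}

Homogeneity and Jensen's inequality on the segment between any two points give
\begin{equation}
\langle\et^n\rangle\ge\kappa^n\,\frac{\langle|\theta({\bf x}_+,0)-\theta({\bf x}_-,0)|^{2n}\rangle}{|{\bf x}_+-{\bf x}_-|^{2n}}\,.\label{jensen}
\end{equation}
With (\ref{steer}) and (\ref{jump}), we obtain $\M_n(\et)\ge cA^3K^{-14}\exp(-CA^2K^5/n)$. The choice $A^2K^5=n$ yields $\M_n(\et)\ge cn^{(3-14\eta)/(2+5\eta)}$. As $\eta$ is arbitrarily small, this and (\ref{up1}) prove the first limit in (\ref{main1}).

Writing $\M_n$ for $\M_n(\et)$, the Markov and Paley-Zygmund inequalities now give
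\begin{equation}
P(\et>e\M_n)\le e^{-n}\,,\qquad P(\et>\M_n/2)\ge\tfrac14(\M_n/\M_{2n})^{2n}\ge e^{-Cn\ln n}\,.
\end{equation}
Together with $\M_n=n^{3/2+o(1)}$, these prove the second limit.

\section{Dissipation tail with random pumping}

For the setting of Sec.~II~B we prove a sharper statement. For every $\kappa>0$ and $\tau>0$,
\begin{equation}
\M_n(\et)\sim\frac2\pi\,Pe\,\epsilon_0\left(\frac ne\right)^{3/2}\,,\qquad\ln P(\et>z)\sim-\frac32\left(\frac{\pi z}{2Pe\,\epsilon_0}\right)^{2/3}\,,\label{main2}
\end{equation}
where $\sim$ means that the ratio tends to 1 as $n\to\infty$ or $z\to\infty$.

For signed measures, put $(\mu,\mu')_\chi=\iint\chi(|{\bf x}-{\bf x}'|)\,\mu(\dd{\bf x})\mu'(\dd{\bf x}')$ and $\|\mu\|_\chi^2=(\mu,\mu)_\chi$. Let $p_s^{\bf x}$ be the law of the trajectory (\ref{traj}). For a given flow, $\theta$ is a centered Gaussian field with covariance $\int_0^\infty(p_s^{\bf x},p_s^{{\bf x}'})_\chi\,\dd s$. In a fluid at rest, $p^{\bf 0}_s$ is the heat kernel $g_s$. Since $\int_0^\infty g_{2s}({\bf x})\,\dd s=1/(8\pi\kappa|{\bf x}|)$, the variance of the unstirred scalar is
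\begin{equation}
\sigma_0^2=\int_0^\infty\|g_s\|_\chi^2\,\dd s=\frac{\epsilon_0L^2}{\kappa}\,,\qquad\mbox{so that}\quad Pe\,\epsilon_0=\gamma\sigma_0^2\,.
\end{equation}

\subsection{Upper bound on the moments}

We use a theorem of Hess-Childs {\it et al.} \cite{hrr}. Let a probability measure be advected by a bounded solenoidal flow and diffuse for a time $s$. Then the resulting density $\mu_s$ gives no set more mass than $g_s$ gives to the centered ball of the same volume. The theorem extends to our unbounded flows, as one sees by cutting off a vector potential outside a large ball and letting the radius grow. Let $\mu_s^*$ be the symmetric decreasing rearrangement of $\mu_s$. Riesz's rearrangement inequality, followed by two applications of the theorem, gives
\begin{equation}
\|\mu_s\|_\chi^2\le(\mu_s^*,\mu_s^*)_\chi\le(g_s,\mu_s^*)_\chi\le\|g_s\|_\chi^2\,,\label{riesz}
\end{equation}
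because the convolutions $\chi*\mu_s^*$ and $\chi*g_s$ are symmetric decreasing.

Let $q_s$ be the derivative of $p_s^{\bf x}$ at ${\bf x}={\bf 0}$ along a unit vector ${\bf e}$. For a given flow, the covariance matrix $\Sigma$ of $\nabla\theta$ satisfies ${\bf e}\cdot\Sigma{\bf e}=\int_0^\infty\|q_s\|_\chi^2\,\dd s$. Fix two large numbers $\lambda$ and $\rho$, and define
\begin{equation}
S=\sup_{|{\bf x}|\le\rho,\ |{\bf n}|=1}(-n_in_j\partial_iu_j)\,,\qquad\Lambda=\sup_{\bf x}\frac{|{\bf u}|+|\nabla{\bf u}|}{1+|{\bf x}|}\,,\qquad s_*=\frac{\lambda}{\Lambda+\lambda}\,,
\end{equation}
where both suprema also run over $-1\le t\le0$. Let $J_s=\partial{\bf X}_s/\partial{\bf x}$ and $\beta^*=\sup_{s\le1}|\bm\beta_s|$. For $s\le s_*$, Gronwall's inequality gives
\begin{equation}
1+|{\bf X}_s|\le\Xi\equiv e^\lambda(1+\sqrt{2\kappa}\,\beta^*)\,,\qquad|J_s|\le e^{\lambda\Xi}\,.\label{gron}
\end{equation}
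These bounds do not depend on the flow, and they have moments of all orders. In particular, $\|q_s\|_\chi^2\le C(\E|J_s|)^2\le C_\lambda$ for $s\le s_*$.

The Bismut-Elworthy-Li formula \cite{el} states that $\int\phi\,\dd q_{s_*}=\E[\phi({\bf X}_{s_*})\Gamma]$ for bounded $\phi$, where
\[
\Gamma=\frac1{\sqrt{2\kappa}}\int_0^{s_*}a(s)\,(J_s{\bf e})\cdot\dd\bm\beta_s
\]
and $a$ is any bounded weight with unit integral that does not depend on $\bm\beta$. We take $a$ proportional to $e^{-2Ss}$. Until the trajectory leaves the ball of radius $\rho$, we have $|J_s|\le e^{Ss}$. The quadratic variation of $\Gamma$ up to that time is thus at most
\begin{equation}
\frac1{2\kappa}\int_0^{s_*}a^2e^{2Ss}\,\dd s=\frac{S}{\kappa(1-e^{-2Ss_*})}\le v\equiv\frac1\kappa\left(S+\frac1{2s_*}\right)\,.
\end{equation}
This part of $\Gamma$ is a Brownian motion stopped before time $v$, so its mean absolute value is at most $\sqrt{2v/\pi}$. By (\ref{gron}), the remaining part has mean square at most $v\,\E[e^{2\lambda\Xi};\Xi\ge\rho]$.

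The measure $q_{s_*}$ has total mass zero and total variation at most $\E|\Gamma|$. It can therefore be written as $m(\mu^+-\mu^-)$, with probability measures $\mu^\pm$ and
\[
m^2\le(1+o_\rho)\,\frac{v}{2\pi}\,.
\]
Here $o_\rho$ is nonrandom and vanishes as $\rho\to\infty$ at fixed $\lambda$. The constant is that of an error-function front, as in the gradient bounds of Bakry and Ledoux \cite{bl}. After $s_*$, both measures are advected and diffuse. Since $\chi\ge0$, their cross term lowers the norm, and (\ref{riesz}) gives $\|q_{s_*+s}\|_\chi^2\le2m^2\|g_s\|_\chi^2$. The same estimates hold locally uniformly in ${\bf x}$, which justifies differentiating under the time integral. The largest eigenvalue of $\Sigma$ therefore obeys
\begin{equation}
\kappa\Sigma_{max}\le C_\lambda+(1+o_\rho)\frac{\sigma_0^2}{\pi}\left(S+\frac{\Lambda}{2\lambda}+\frac12\right)\,.
\end{equation}

Both $S$ and $\Lambda$ are almost surely finite suprema of centered Gaussian families. By isotropy, every member of the first family has variance $\gamma^2$. The Gaussian concentration inequality \cite{bog}, $P(S>\langle S\rangle+y)\le\exp(-y^2/2\gamma^2)$, gives $\M_n(S)\le[1+o(1)]\gamma\sqrt{n/e}$. In the same way, $\M_n(\Lambda)\le C\sqrt n$. Conditional Gaussianity in three dimensions gives $\langle\et^n\rangle\le(2n+1)!!\,\langle(\kappa\Sigma_{max})^n\rangle$, and $[(2n\pm1)!!]^{1/n}\sim2n/e$. Letting $n$, $\rho$ and $\lambda$ tend to infinity in this order, we obtain
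\begin{equation}
\limsup_{n\to\infty}\frac{\M_n(\et)}{(n/e)^{3/2}}\le\frac{2\gamma\sigma_0^2}{\pi}\,.\label{up2}
\end{equation}

\subsection{The optimal flow}

To attain (\ref{up2}), two independent and unstirred portions of fluid must be pressed together by the most probable strong compression. We keep them far from the compression until shortly before $t=0$. They are then delivered by two jets whose cost is negligible.

Write ${\bf x}=({\bf x}_\perp,x_3)$ and $r=|{\bf x}_\perp|$. For an axisymmetric function $H$, let
\begin{equation}
\mathcal{V}[H]=\left(-\tfrac12{\bf x}_\perp\partial_3H\,,\ H+\tfrac12{\bf x}_\perp\cdot\nabla_\perp H\right)
\end{equation}
be the solenoidal field with Stokes stream function $\Psi=r^2H/2$. It satisfies $\mathcal{V}[H]\cdot\nabla\Psi=0$. For large $A$, put $B=A^{3/5}$, $Z=A^{1/10}$ and $s_J=A^{-11/20}$, and define
\begin{equation}
H_1=-\gamma^{-2}\partial_3f(|{\bf x}|)\,,\qquad H_2=\int_0^Z\left[f(|{\bf x}-y{\bf e}_3|)-f(|{\bf x}+y{\bf e}_3|)\right]\dd y\,,
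\end{equation}
\begin{equation}
{\bf b}({\bf x},s)=Aa_1(s)\mathcal{V}[H_1]+Ba_2(s)\mathcal{V}[H_2]\,.\label{shift}
\end{equation}
Both amplitudes equal 1 on $[0,s_J]$. Outside this interval, $a_1$ decays exponentially at the rate $1/\tau$, while $a_2$ falls linearly to zero at $-s_J$ and $2s_J$ and vanishes beyond.

The Cameron-Martin norm belonging to (\ref{cov}) factorizes on each term of (\ref{shift}). The squared norm of a time profile is $(\tau/2)\int(a'^2+a^2/\tau^2)\,\dd s$. This equals $1+s_J/2\tau$ for $a_1$ and is $O(1/s_J)$ for $a_2$. The third column of the spatial covariance is $\mathcal{V}[f]$. By the reproducing property, $\mathcal{V}[H_1]$ has squared norm $-f''(0)/\gamma^4=\gamma^{-2}$. That of $\mathcal{V}[H_2]$ is at most $\iint_{[-Z,Z]^2}f(|y-y'|)\,\dd y\,\dd y'=O(Z)$. Since $B^2Z/s_J=A^{37/20}\ll A^2$, the squared norm of ${\bf b}$ is $[1+o(1)]A^2/\gamma^2$.

Fix a large time $T$ and a small $\delta>0$. A nonrandom distance $\ell_*$ of order $A^{1/20}$ is specified in Sec.~IV~C. Write ${\bf u}({\bf x},-s)=-{\bf b}({\bf x},s)+{\bf w}({\bf x},s)$, and let $\mathcal{K}$ be the set of fields such that
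\[
|{\bf w}|\le A^{1/20}\ \mbox{ for }|{\bf x}|\le Z,\ 0\le s\le1\,,\qquad|{\bf w}|\le\delta\ \mbox{ for }|{\bf x}\mp\ell_*{\bf e}_3|\le1/\delta,\ 0\le s\le T\,.
\]
This is the intersection of three symmetric convex sets. For the unshifted flow, the probability of the first tends to 1. The other two have a positive probability that does not depend on $A$, by homogeneity. The Gaussian correlation inequality \cite{royen} bounds the probability of such an intersection from below by the product. A shift of a symmetric set reduces its probability at most by the factor $\exp(-\frac12\|{\bf b}\|^2)$, with the Cameron-Martin norm \cite{bog}. Hence
\begin{equation}
P({\bf w}\in\mathcal{K})\ge\exp\left(-[1+o(1)]\frac{A^2}{2\gamma^2}\right)\,.\label{cm}
\end{equation}

\subsection{Trajectories in the optimal flow}

Let the trajectory start at $\xi\sqrt{\kappa/A}\,{\bf e}_3$ with $\xi$ fixed, and let $\Phi$ be the standard normal distribution function. We show that, uniformly for ${\bf w}\in\mathcal{K}$,
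\begin{equation}
{\bf X}_{2s_J}=\pm\ell_*{\bf e}_3+o(1)\qquad\mbox{with probability }\Phi(\pm\xi)+o(1)\,.\label{split}
\end{equation}
Probabilities in this subsection refer to $\bm\beta$, and orders of magnitude of random terms are meant in probability.

The trajectory will stay in $|{\bf x}|\le Z/2$. There, $H_2$ may be replaced by its limit for $Z\to\infty$, which is $\int_{-x_3}^{x_3}f(\sqrt{r^2+y^2})\,\dd y$. The error in ${\bf b}$ is smaller than any power of $1/A$, and we absorb it in ${\bf w}$. For $0\le s\le s_J$ we then have ${\bf b}=\mathcal{V}[H]$, where $H=AH_1+BH_2$ is odd in $x_3$ and has derivatives of order $A$. Axial symmetry gives $H=U+O(Ar^2)$, $\nabla_\perp H=O(Ar)$ and $b_3=U+O(Ar^2)$, where
\begin{equation}
U(x_3)=-A\gamma^{-2}f'(x_3)+2B\int_0^{x_3}f(y)\,\dd y\ge c\min(Ax_3,B)\qquad\mbox{for }x_3>0\,.\label{U}
\end{equation}
The last inequality uses the monotonicity of $f$. For $x_3\ge cA^{1/20}$ we have $U=BU_0+o(1)$, with $U_0=2\int_0^\infty f\,\dd y$.

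The first stage lasts until $s_I=\ln A/(8A')$, where $A'=U'(0)\sim A$. Since ${\bf b}$ is odd, ${\bf b}=A'(-{\bf x}_\perp/2,x_3)+O(A|{\bf x}|^3)$. While $|{\bf X}|\le A^{-1/3}$, the drift is therefore linear up to $O(A^{1/20})$, and
\begin{equation}
e^{-A's}X_3=\xi\sqrt{\kappa/A}+\sqrt{2\kappa}\int_0^se^{-A's'}\dd\beta_3+O(A^{-19/20})\,.
\end{equation}
The transverse components are, to the same accuracy, Ornstein-Uhlenbeck processes, so that $\sup r=O(A^{-1/2}\ln A)$. The bound $A^{-1/3}$ is thus not reached. Moreover, $A^{3/8}\kappa^{-1/2}X_3(s_I)$ tends in law to a normal variable with mean $\xi$ and unit variance. Its sign gives the probabilities in (\ref{split}).

By symmetry we consider only the positive sign. At the cost of an arbitrarily small probability, we may assume that $A^{3/8}X_3(s_I)$ lies between two positive constants and that $\Psi({\bf X}_{s_I})\le1$.

The second stage lasts until $s_J$. Define the travel time $\mathcal{T}(x_3)=\int_{A^{-3/8}}^{x_3}\dd y/U(y)$, and define $\ell_1$ by $\mathcal{T}(\ell_1)=s_J$. The properties of $U$ show that $\ell_1$ is of order $Bs_J=A^{1/20}$. We stop the trajectory if $X_3$ falls to $X_3(s_I)/2$, if $r$ reaches $A^{-1/4}$, or if $X_3$ reaches $\ell_1+1$. Before stopping, $U\ge cB$ and $Ar^2+|{\bf w}|\le CA^{-1/10}U$. Hence $H=U[1+o(1)]$ and
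\begin{equation}
\dd X_3=U[1+O(A^{-1/10})]\,\dd s+\sqrt{2\kappa}\,\dd\beta_3\,.\label{axial}
\end{equation}
Each of the three ways of stopping is improbable. The first has probability at most $\exp(-cBA^{-3/8})$, because the drift in (\ref{axial}) exceeds $cB$.

For the second, we use the fact that ${\bf b}$ conserves $\Psi$. The drift of $\Psi({\bf X}_s)$ is thus at most
\[
|{\bf w}||\nabla\Psi|+\kappa|\nabla^2\Psi|\le CA^{1/20}(Ur+Ar^2)+C(U+Ar^2)\le CU\,.
\]
Equation (\ref{axial}) gives $\E\int U\,\dd s\le2(\ell_1+1)$, so the stopped value of $\Psi\ge0$ has mean at most $CA^{1/20}$. At $r=A^{-1/4}$, however, $\Psi\ge cA^{1/10}$. The probability of reaching this radius is therefore $O(A^{-1/20})$.

For the third, note that $|U'|/U^2\le CA^{-1/5}$. It\^o's formula gives
\[
\dd\mathcal{T}(X_3)=[1+O(A^{-1/10})]\,\dd s+\sqrt{2\kappa}\,U^{-1}\dd\beta_3\,.
\]
Including the initial value, we find
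\begin{equation}
B\sup|\mathcal{T}(X_3)-s|=O\left(BA^{-1}\ln A+Bs_JA^{-1/10}+\sqrt{s_J}\right)=o(1)\,.
\end{equation}
Near $\ell_1$ we have $B\mathcal{T}'\to1/U_0$. Thus $\ell_1+1$ is not reached, and $X_3(s_J)=\ell_1+o(1)$.

In the third stage, $s_J\le s\le2s_J$, the compression is negligible at the position of the particle. For $r\le1$ the drift is $Ba_2(s)[U_0+O(r^2)]\,{\bf e}_3+O(A^{1/20})$. Since $\sqrt{s_J}\ll A^{-1/4}$, the radius stays below $2A^{-1/4}$, and $Bs_Jr^2\to0$. This proves (\ref{split}) with $\ell_*=\ell_1+U_0Bs_J/2$.

\subsection{Moments and tail}

Take now ${\bf x}_\pm=\pm\xi\sqrt{\kappa/A}\,{\bf e}_3$ with $\xi>0$. For $2s_J\le s\le T$, the drift in the two balls is at most $\delta+o(1)$. A trajectory then stays within $\delta T+o(1)$ of a free Brownian path until it leaves its ball, which is improbable for small $\delta$. The laws of two random vectors differ in $\|\cdot\|_\chi$ by at most $C\,\E\min(1,|{\bf X}-{\bf X}'|)$. Equation (\ref{split}) therefore gives
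\[
p_s^{{\bf x}_+}-p_s^{{\bf x}_-}\approx[2\Phi(\xi)-1]\left[g_s(\cdot-\ell_*{\bf e}_3)-g_s(\cdot+\ell_*{\bf e}_3)\right]\,.
\]
The error in $\|\cdot\|_\chi$ vanishes, uniformly in $s$ and ${\bf w}$, when $A\to\infty$ and then $\delta\to0$. The two heat kernels become orthogonal as $\ell_*\to\infty$. For every ${\bf w}\in\mathcal{K}$, the conditional variance thus satisfies, in the same limit,
\begin{equation}
\frac{\kappa\,{\rm Var}[\theta({\bf x}_+)-\theta({\bf x}_-)]}{A\,|{\bf x}_+-{\bf x}_-|^2}\ge\frac{[2\Phi(\xi)-1]^2}{2\xi^2}\int_0^T\|g_s\|_\chi^2\,\dd s-o(1)\,.
\end{equation}
The main term tends to $\sigma_0^2/\pi$ as $\xi\to0$ and $T\to\infty$. Given $\eta>0$, we can therefore fix $\xi$, $T$ and $\delta$ so that the left side exceeds $(1-\eta)\sigma_0^2/\pi$ for all large $A$. Equations (\ref{jensen}) and (\ref{cm}) then yield
\[
\langle\et^n\rangle\ge(2n-1)!!\left[(1-\eta)\frac{A\sigma_0^2}{\pi}\right]^n\exp\left(-[1+o(1)]\frac{A^2}{2\gamma^2}\right)\,.
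\]
With $A=\gamma\sqrt n$ and $\eta\to0$, this matches (\ref{up2}) and proves the first relation in (\ref{main2}).

Put $z_0=2\gamma\sigma_0^2/\pi$. Markov's inequality, with $n$ the integer part of $(z/z_0)^{2/3}$, gives
\begin{equation}
\ln P(\et>z)\le-[1+o(1)]\,\tfrac32(z/z_0)^{2/3}\,.\label{tailup}
\end{equation}
For the converse, let $Y=\et/(z_0n^{3/2})$, so that
\[
\int_0^\infty ny^{n-1}P(Y>y)\,\dd y=\langle Y^n\rangle=e^{-3n/2+o(n)}\,.
\]
The function $\ln y-\frac32y^{2/3}$ has its strict maximum $-3/2$ at $y=1$. By (\ref{tailup}), and by $P\le1$ for small $y$, the range $|y-1|>\eta$ contributes an exponentially small fraction of the integral. The rest is at most $(1+\eta)^nP(Y>1-\eta)$. Hence
\[
P\left(\et>(1-\eta)z_0n^{3/2}\right)\ge(1+\eta)^{-n}e^{-3n/2+o(n)}\,.
\]
Letting $\eta\to0$ completes the proof of (\ref{main2}).

\section{Summary and conclusions}

We have determined the asymptotic tail of the scalar dissipation rate at finite diffusivity. With a mean gradient in a periodic box, the exponent is $\alpha=4/3$ for all flows of Sec.~II~A and for all viscosities and Schmidt numbers. The logarithm of $\langle\et^n\rangle$ grows as $\frac32n\ln n$, whereas a lognormal law would make it grow as $n^2$. The deficit of large values relative to the lognormal, observed in Ref.~\onlinecite{ss}, is thus proved for these flows.

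Two further consequences bear on the quantities measured in that work. By the coarea formula, sampling the gradient by area over all isosurfaces weights its distribution by $|\nabla\theta|$. This shifts the order of the moments by one, so the flux across isosurfaces, taken over all levels, also has the exponent $4/3$. In addition, Eq.~(\ref{nash}) shows that the far tails of the scalar itself are no heavier than Gaussian in a box. That bound uses only the energy balance, so it holds uniformly in the truncation of case (b) at a given energy input.

For the pumped scalar, the flow and the source enter the tail only through the product $Pe\,\epsilon_0$ of the root-mean-square strain and the variance of the unstirred scalar. The bound is attained by an axisymmetric counterflow, the configuration familiar from flamelet models \cite{peters}, fed from two distant regions that are almost at rest. For flows with finite correlation time, this settles the far end of the range left open in Refs.~\onlinecite{cfk} and \onlinecite{gk}. White-in-time flows are not covered.

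The results are asymptotic, and we have not estimated where they set in. Equation (\ref{main2}) describes small probabilities only for $z\gg Pe\,\epsilon_0$, far above the amplitudes of Refs.~\onlinecite{cfk} and \onlinecite{gk}. There is hence no conflict with the large-$Pe$ theory or with a fit of $\alpha=0.86$ over a finite range. Nor is there one with the finding that the strain is moderate in the intense events seen in simulations \cite{mishi}. For the flows treated here, however, no exponent between $2/3$ and $1$ can persist to arbitrarily large amplitudes.

Our constants in case (b) depend on the truncation, and the lower bounds use the exact form of the temporal correlations. The exponent for forces that are smooth in time remains to be found. So does the exponent for the full three-dimensional Navier-Stokes equations, where vortex stretching may give the strain a tail much heavier than Gaussian.

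\end{document}
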